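# Mobility edges for quantum graphs on antitrees with random edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kirchhoff Laplacian on polynomially growing antitrees whose edge lengths are independent and identically distributed in an interval $(a,b)$. Call an energy resonant if it is a Dirichlet eigenvalue of an edge of some length in $(a,b)$, and let $d$ be the volume growth dimension. For $d>2$ we prove that the spectrum is purely absolutely continuous away from the resonant energies. At resonant energies it is purely singular for $d\le3$ and pure point for $d<3$.

For $2<d<3$ this determines the spectral type at all energies. Bands of absolutely continuous and of dense pure point spectrum alternate, and the mobility edges are explicit. No assumption on the strength of the disorder is needed.

**Contents.** 1. Introduction. 2. Reduction to the vertices. 3. Absolutely continuous spectrum. 4. A block estimate at resonant energies. 5. Singular spectrum. 6. Mobility edges and examples.

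## 1. Introduction

The subject of this paper is the *Kirchhoff Laplacian on antitrees without radial symmetry*. Antitrees became widely known through the examples of Wojciechowski [20]. Kostenko and Nicolussi [12] made them into a solvable class of infinite quantum graphs. If the length of an edge depends only on its distance to the root, the Laplacian splits into Sturm–Liouville operators. For regular polynomial growth and lengths bounded below, the absolutely continuous spectrum is then $[0,\infty)$ [12, Theorem 9.6]. They also point out that little is known once the symmetry is lost [12, Remark 10.4]. We give every edge its own independent length and ask what becomes of this spectrum.

We begin with the definitions.

**Definition 1.1.** Let $S_0=\{o\},S_1,S_2,\dots$ be disjoint finite sets with $s_n=\#S_n\ge1$. The *antitree* with sphere numbers $s_n$ has vertex set $\mathcal V=\bigcup_n S_n$, and its edges are all pairs $\{x,y\}$ with $x\in S_n$, $y\in S_{n+1}$, $n\ge0$. We write $B_n=S_0\cup\dots\cup S_n$.

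Assigning a length $\ell_e$ to each edge gives a metric graph $\mathcal A$. The Kirchhoff Laplacian $\mathbf H$ acts in $L^2(\mathcal A)$ as $-d^2/dx^2$ on each edge. Its domain consists of continuous, edgewise $H^2$ functions $f$ with $f,f''\in L^2(\mathcal A)$ whose outgoing derivatives sum to zero at each vertex. It is self-adjoint if $\inf\ell_e>0$ (see [4, 8]). The following is assumed throughout.

**Hypothesis 1.1.**

(i) $s_n\ge2$ for $n\ge1$, $s_n\asymp n^q$ for some $q>0$, and $\sum_n(s_{n+1}/s_n-1)^2<\infty$.

(ii) The lengths are independent with a common density $\rho\in C^2(\mathbb R)$, and $\{\rho>0\}=(a,b)$, where $0<a<b<\infty$.

Balls of radius $r$ about the root have volume $\asymp r^d$, and we call $d=2q+1$ the *dimension* of $\mathcal A$. We write energies as $k^2$ and set $\mathcal K^2=\{k^2:k\in\mathcal K\}$ for $\mathcal K\subset\mathbb R$. The *resonant* and *non-resonant* sets are
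$$\mathcal R=\bigcup_{j\ge1}\Big(\frac{j\pi}b,\frac{j\pi}a\Big),\qquad \mathcal N=(0,\infty)\setminus\overline{\mathcal R}=\bigcup_{0\le j<\frac a{b-a}}\Big(\frac{j\pi}a,\frac{(j+1)\pi}b\Big).$$

Our motivation is the Anderson transition between extended and localized states. For quantum graphs with random lengths, absolutely continuous spectrum is known on trees at weak disorder [2], and localization is known on radial trees [5]. On $\mathbb Z^d$, Klopp and Pankrashkin [11] proved localization near band edges, but they exclude both Kirchhoff conditions and resonant energies. For the discrete Anderson model, mobility edges have been established on Bethe lattices of large degree [1]. The preprints [14, 15] announce pure point spectrum on $\mathbb Z^2$ and an interval of absolutely continuous spectrum on $\mathbb Z^d$, $d\ge3$.

The closest earlier work is that of Sadel [16] on random potentials on discrete, normalized antitrees. He found a transition at dimension two, at energies outside the support of the potential. His operators have a single propagating channel, because neighboring spheres are coupled by matrices of rank one. Random lengths destroy this structure.

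We now describe the results. The main one is Theorem 6.1: *if $2<d<3$, then almost surely*
$$\sigma_{\rm ac}(\mathbf H)=\overline{\mathcal N^2},\qquad \sigma_{\rm pp}(\mathbf H)=\overline{\mathcal R^2},\qquad \sigma_{\rm sc}(\mathbf H)=\emptyset .$$
The first identity also holds for $d=3$. To our knowledge, these are the first quantum graphs with i.i.d. lengths for which a transition between absolutely continuous and pure point spectrum is located exactly.

Section 2 reduces the problem to a matrix on the vertices with entries $1/\sin k\ell_e$ and sums of $\cot k\ell_e$. For $k\in\mathcal N$ these average out, as in [16], and the radial mode feels a perturbation of size $1/s_n$. This is square summable if $d>2$. In Section 3 we obtain absolutely continuous spectrum from a sum rule in the spirit of Deift and Killip [6]. We then prove that it is pure (Theorem 3.1). This is an analog of a theorem of Jakšić and Last [9]. It rests on an irreducibility property of the kind found by Kurasov and Sarnak for secular polynomials (see the account in [3]).

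For $k\in\mathcal R$ the entries have Cauchy tails and all $s_n$ channels take part. We face a heavy-tailed band matrix of width $s_n$, and need an essentially diffusive bound on its localization length. A bound of $s_n^2$ spheres would give localization only for $d<2$, and hence no transition. The bound $s_n\log s_n$ is proved in Section 4, which is the core of the paper.

That fluctuations of the Green function force its decay is an idea of Aizenman and Schenker [17]. Drogin [7] made it sharp for band matrices with regular entries of finite variance, a class that excludes ours. We work instead with the conditional expectation of the spectral density given the lengths in a ball. This is essentially a positive martingale. We show that its relative fluctuations are at least of order $(s_n\log s_n)^{-1/2}$, so that its square root decays, as in Kakutani's theorem [10]. The averages are computed by moving the lengths into the complex plane, an approximate version of Lloyd's device [13].

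Section 5 converts the decay into spectral statements (Theorem 5.1) by the method of Simon and Wolff [18]. Section 6 contains the main theorem, examples, and the cases that we leave open.

## 2. Reduction to the vertices

### 2.1. The Weyl matrix

Let $P_\pm$ be the orthogonal projections onto $(1,\pm1)\in\mathbb C^2$. Put $w_+(\theta)=\tan\frac\theta2$, $w_-(\theta)=-\cot\frac\theta2$ and
$$m(\theta)=\frac1{\sin\theta}\begin{pmatrix}-\cos\theta&1\\1&-\cos\theta\end{pmatrix}=w_+(\theta)P_++w_-(\theta)P_-.$$
For real $\theta$ and $t>0$,
$$\operatorname{Im}w_\pm(\theta+it)=\tfrac12\tanh t\,\big(1+|w_\pm(\theta+it)|^2\big).\tag{2.1}$$
For an edge $e$ with set of endpoints $\partial e$, let $m_e(\theta)$ be $m(\theta)$ acting on the coordinates in $\partial e$. Define
$$M(k)=\sum_e m_e(k\ell_e),\qquad A(k)=\deg^{-1/2}M(k)\deg^{-1/2}.$$
The solution of $-f''=k^2f$ on the edges with vertex values $u$ satisfies $\sum_{e\ni x}f_e'(x)=k(M(k)u)(x)$.

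For $k\in\mathbb C_+$ the operator $A(k)$ is bounded on $\ell^2(\mathcal V)$, and $\operatorname{Im}A(k)\ge\frac12\tanh(a\operatorname{Im}k)$ by (2.1). Hence $G(k)=-M(k)^{-1}$ is a bounded operator-valued Herglotz function with $\|G(k)\|\le2\coth(a\operatorname{Im}k)$. Moreover, $k^{-1}G_{xy}(k)$ is the kernel of $(\mathbf H-k^2)^{-1}$ at $x,y\in\mathcal V$.

Let $\mu_x$ be the measure in the Herglotz representation of $G_{xx}$. On $(0,\infty)$ it is one half of the spectral measure of $\delta_x\in H^{-1}(\mathcal A)$, written in the variable $k$.

**Lemma 2.1.** *If all $\mu_x$ are absolutely continuous on $\mathcal N$, then $\mathbf H$ is purely absolutely continuous on $\mathcal N^2$. If all $\mu_x$ are singular (pure point) on $\mathcal R$, then $\mathbf H$ is singular (pure point) on $\mathcal R^2$.*

*Proof.* The closed span of the vectors $(\mathbf H-z)^{-1}\delta_x$, $x\in\mathcal V$, $z\notin\mathbb R$, reduces $\mathbf H$. Its spectral type is that of the measures $\mu_x$. If $f$ is orthogonal to it, then $(\mathbf H-z)^{-1}f$ vanishes at all vertices. So $f$ has the same spectral measure as for the Laplacian with Dirichlet conditions at every vertex. This measure is carried by the points $(j\pi/\ell_e)^2\in\mathcal R^2$. ∎

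We shall use two Schur complements. Let $M^n$ be the sum of the $m_e$ over the edges in $B_n$. Then
$$G|_{B_n}=-(M^n+\Sigma_n)^{-1},\qquad g_e:=G|_{\partial e}=-\big(\Theta_e(k)+m(k\ell_e)\big)^{-1}.\tag{2.2}$$
Here $\Sigma_n$ acts on $S_n$ and depends only on the edges outside $B_n$, and $\Theta_e$ does not depend on $\ell_e$. Both are complex symmetric matrix Herglotz functions, so they have finite boundary values at a.e. $k$.

Let $\operatorname{Im}D\ge0$. Every principal minor of a finite sum $\sum_em_e(\theta_e)+D$ is meromorphic in the $\theta_e$, and is nonzero when all $\operatorname{Im}\theta_e>0$. It is therefore nonzero for a.e. real $\theta$. We use this without further mention.

### 2.2. Auxiliary estimates

**Lemma 2.2.** *Let $\partial e=\{x,y\}$, fix all lengths except $\ell_e$, and let $\mathcal Z\subset(0,\infty)$ be a Lebesgue null set. Then $(\mu_x+\mu_y)(\mathcal Z)=0$ for a.e. $\ell_e$.*

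*Proof.* Let $k$ lie in the open first quadrant. By (2.2), $\operatorname{Im}\operatorname{tr}g_e$ is a positive harmonic function of $\ell_e$ in the first quadrant, continuous up to $(0,\infty)$. Its integral over $[a,b]$ is thus at most a constant times its value at $e^{i\pi/4}$. By (2.1) this value is at most $4\coth\operatorname{Im}(ke^{i\pi/4})$, which stays bounded as $k$ approaches a compact subset of $(0,\infty)$. Hence $\int_a^b(\mu_x+\mu_y)\,d\ell_e$ is absolutely continuous on $(0,\infty)$. ∎

Let $g$ be a scalar Herglotz function, $0<t\le t'$, $z=x+it$ and $z'=x+it'$. The Schwarz–Pick lemma gives
$$\operatorname{Im}g(z')\le\frac{t'}t\operatorname{Im}g(z),\qquad |g(z)-g(z')|^2\le\frac{t'}t\operatorname{Im}g(z)\operatorname{Im}g(z'),\qquad |g(z)|\le\frac{2t'}t|g(z')|.\tag{2.3}$$

We also need the matrix Bernstein inequality [19, Theorem 1.6]. Let $X_j$ be independent centered $N\times N$ matrices with $\|X_j\|\le R$, such that $\|\sum\mathbb EX_jX_j^*\|$ and $\|\sum\mathbb EX_j^*X_j\|$ are at most $\sigma^2$. Then
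$$\mathbb P\Big(\Big\|\sum X_j\Big\|\ge r\Big)\le2N\exp\Big(-\frac{r^2/2}{\sigma^2+Rr/3}\Big).\tag{2.4}$$

## 3. Absolutely continuous spectrum

**Theorem 3.1.** *Let $d>2$. Almost surely, $\mathcal N^2\subset\sigma(\mathbf H)$ and the spectrum in $\mathcal N^2$ is purely absolutely continuous.*

### 3.1. Existence

**Lemma 3.2.** *Let $d>2$. Almost surely, for a.e. $k\in\mathcal N$ there is a vertex $v\ne o$ with $\operatorname{Im}G_{vv}(k+i0)>0$.*

*Proof.* Put $\alpha(k)=\mathbb E(1/\sin k\ell_e)$ and $\beta(k)=-\mathbb E\cot k\ell_e$. On each component of $\mathcal N$ we have $|\beta|<|\alpha|$, and $\beta$ is strictly increasing. It thus suffices to consider an interval $I=[k_1,k_2]\subset\mathcal N$ on which $\beta\neq0$. Below, $U$ is a sufficiently small complex neighborhood of $I$.

*Step 1: averaging.* Let $\mathbf e_n=s_n^{-1/2}\mathbb 1_{S_n}$, let $\Pi$ be the projection onto the span of these vectors, and put $J_n=\mathbf e_n\mathbf e_{n+1}^T+\mathbf e_{n+1}\mathbf e_n^T$. Then
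$$\mathbb EA=\beta+\alpha\sum_na_nJ_n,\qquad a_n^2=\frac{s_ns_{n+1}}{(s_{n-1}+s_{n+1})(s_n+s_{n+2})}\quad(s_{-1}=0).$$
By Hypothesis 1.1(i), $\sum(a_n-\frac12)^2<\infty$.

Let $A_n$ be the contribution to $A$ of the edges between $S_n$ and $S_{n+1}$. Write
$$A=\beta+\frac\alpha2\sum_nJ_n+R,\qquad R=\sum_nR_n,\qquad R_n=A_n-\mathbb EA_n+\alpha(a_n-\tfrac12)J_n.$$
For $k$ near $I$, (2.4) gives $\mathbb E\|A_n-\mathbb EA_n\|^4\le C(\log s_n/s_n)^2$. The entries of $\Pi(A_n-\mathbb EA_n)\Pi$ are sums of $O(s_n^2)$ independent centered terms of size $O(s_n^{-2})$, so they have variance $O(s_n^{-2})$. By Cauchy's formula the same moment bounds hold for the suprema over $U$. Since $q>1/2$, almost surely
$$\sum_nr_n^2<\infty,\qquad r_n:=\sup_U\big(\|R_n\|^2+\|\Pi R_n\Pi\|\big).$$
The rest of the proof is deterministic.

*Step 2: elimination of the non-radial modes.* Fix a large $n_0$, and let $R^N$ be the compression of $R$ to $S_{n_0}\cup\dots\cup S_N$. Set
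$$V=\Pi R^N\Pi-\Pi R^N\Pi^\perp(\beta+\Pi^\perp R^N\Pi^\perp)^{-1}\Pi^\perp R^N\Pi .$$
In the basis $\mathbf e_n$ this is a symmetric matrix supported in $[n_0,N]^2$. It is analytic in $U$ and real for real $k$. Since $R^N$ couples only neighboring spheres and has small norm, the Neumann series gives
$$|V_{nj}|\le C(r_{n-1}+r_n+r_{j-1}+r_j)e^{-2|n-j|}.$$
Let $E=\operatorname{diag}(e^n)$. By the choice of $n_0$, the Hilbert–Schmidt norms of $V$ and $EVE^{-1}$ are as small as we wish, uniformly in $N$ and $k\in U$.

On $\ell^2(\mathbb Z)$ define $(T\psi)_n=\beta\psi_n+\frac\alpha2(\psi_{n+1}+\psi_{n-1})$. Since $\beta\pm\alpha=\mathbb Ew_\pm(k\ell_e)$, we have $\operatorname{Im}T\ge c\operatorname{Im}k$ in $U\cap\mathbb C_+$. After shrinking $U$, Cauchy's estimate shows that $\|\operatorname{Im}V\|/\operatorname{Im}k$ is small. Hence
$$\operatorname{Im}(T+uV)\ge c\operatorname{Im}k,\qquad 0\le u\le1.\tag{3.1}$$

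A subscript $+$ will denote compression to $n\ge n_0$. Let $\mathfrak m_N=-((T+V)_+^{-1})_{n_0n_0}$. By the Schur complement formula and $\|R_n\|\to0$,
$$\mathfrak m_N\to\mathfrak m:=-\langle\mathbf e_{n_0},A_+^{-1}\mathbf e_{n_0}\rangle\quad\text{in }U\cap\mathbb C_+.$$

*Step 3: a sum rule.* Let $\zeta$ be the root of $\beta+\frac\alpha2(\zeta+\zeta^{-1})=0$ with $|\zeta|<1$ in $\mathbb C_+$. It is analytic in $U$. On $I$ we have $|\zeta|=1$, and $\varpi=\frac\alpha2(\zeta-\zeta^{-1})$ is imaginary and nonzero.

The kernel of $T^{-1}$ is $\Gamma_{nj}=\zeta^{|n-j|}/\varpi$. The kernel $\Gamma^0_{nj}=\Gamma_{nj}-\zeta^{n-j}/\varpi$ vanishes for $n\ge j$, so $E\Gamma^0E^{-1}$ is bounded uniformly in $U$. Therefore $\det(1+\Gamma^0V)\neq0$ and
$$|\log\det(1+\Gamma^0V)-\operatorname{tr}\Gamma^0V|\le C\quad\text{in }U.\tag{3.2}$$
In $U\cap\mathbb C_+$, (3.1) gives
$$|\log\det(1+\Gamma V)-\operatorname{tr}\Gamma V|=\Big|\int_0^1u\operatorname{tr}\big[(T+uV)^{-1}V\Gamma V\big]du\Big|\le\frac C{(\operatorname{Im}k)^2}.\tag{3.3}$$

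The sequence $\psi=(1+\Gamma V)^{-1}(\zeta^n)_n$ solves $(T+V)\psi=0$. It equals $\zeta^n+r\zeta^{-n}$ for $n\le n_0$ and $\tau\zeta^n$ for $n\ge N$. Since $\Gamma-\Gamma^0$ has rank one,
$$\tau^{-1}=\det(1+\Gamma V)/\det(1+\Gamma^0V).$$
For real $k$, the current $\operatorname{Im}\bar\psi_n\psi_{n+1}$ takes the same value at $n_0-1$ and at $N$, so $|r|^2+|\tau|^2=1$. In particular, the analytic function $\tau^{-1}$ has no zeros on $I$. Also $\psi_{n_0}=\frac\alpha2\mathfrak m_N\psi_{n_0-1}$ and $|\psi_{n_0-1}|\le2$ on $I$, so conservation of the current yields
$$\operatorname{Im}\mathfrak m_N\ge c|\tau|^2\quad\text{on }I.\tag{3.4}$$

The trace $\operatorname{tr}(\Gamma-\Gamma^0)V=\varpi^{-1}\sum\zeta^{n-j}V_{jn}$ is imaginary on $I$. Hence the difference of the functions estimated in (3.3) and (3.2) has real part $-\log|\tau|$ on $I$. Multiply this difference by $(k-k_1)^2(k-k_2)^2$ and integrate around a triangle $\mathcal T\subset U\cap\mathbb C_+$ with base $I$. We obtain
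$$\int_I(k-k_1)^2(k-k_2)^2\log\frac1{|\tau|}\,dk\le C,\quad\text{uniformly in }N.\tag{3.5}$$

*Step 4: the limit.* Let $\tau_*$ be a weak-$*$ limit point of $|\tau|^2$ in $L^\infty(I)$ as $N\to\infty$. By (3.5) and Jensen's inequality, $\tau_*$ has positive integral over every set of positive measure. So $\tau_*>0$ a.e. By (3.4), $\operatorname{Im}\mathfrak m$ dominates the harmonic extension of $c\tau_*\mathbb 1_I$ to $\mathcal T$. Fatou's theorem gives $\operatorname{Im}\mathfrak m(k+i0)>0$ a.e. on $I$.

Finally, let $(g_{ij})_{i,j=1,2}$ be the block form of $A^{-1}$ on $S_{n_0-1}\cup S_{n_0}$. The compression of $A_+^{-1}$ to $S_{n_0}$ is $g_{22}-g_{21}g_{11}^{-1}g_{12}$, and $g_{11}(k+i0)$ is invertible a.e. So for a.e. $k\in I$ the matrix $G(k+i0)$ is not real on $S_{n_0-1}\cup S_{n_0}$. Its imaginary part is nonnegative and therefore has a positive diagonal entry. ∎

### 3.2. Purity

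Call $k\in\mathcal N$ *regular for $e$* if $\Theta_e(k+i0)$ exists and $\Theta_e(k+i0)+m(k\ell)$ is invertible for all $\ell\in[a,b]$. This property does not involve $\ell_e$.

**Lemma 3.3.** *Let $o\notin\partial e$. Almost surely the following holds for a.e. $k\in\mathcal N$: if $\operatorname{Im}G_{vv}(k+i0)>0$ for some $v\ne o$, then $k$ is regular for $e$.*

*Proof.* Fix $n\ge3$, $k$, and the lengths outside $B_n$, such that $\Sigma=\Sigma_n(k+i0)$ exists. Call an edge of $B_n$ *inner* if it meets neither $S_0$ nor $S_n$. We show that one of the following holds for a.e. choice of the lengths in $B_n$:

- (A) $\operatorname{Im}G_{vv}(k+i0)=0$ for all $v\in B_{n-1}\setminus\{o\}$;
- (B) $k$ is regular for all inner edges.

The lemma then follows from Fubini's theorem, since $n$ is arbitrary.

Put $\theta_e=k\ell_e$ and $z_e=e^{i\theta_e}$. Then $w_\pm=i(1\mp z_e)/(1\pm z_e)$, so
$$p(z)=\det(M^n+\Sigma)\prod_e(1-z_e^2)$$
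is a polynomial of degree at most two in each variable. At $z_e=0$ we have $m_e=i$, and thus $p(0)\ne0$.

Let $e=\{x,y\}$ and $e'=\{x,y'\}$ be adjacent inner edges, and set all other variables to zero. The vertices $x,y,y'$ then decouple from the rest. Computing the $3\times3$ determinant, we find that $p$ becomes a nonzero multiple of
$$\deg x+(\deg x-2)(X+X')+(\deg x-4)XX',$$
where $X=(\frac2{\deg y}-1)z_e^2$ and $X'=(\frac2{\deg y'}-1)z_{e'}^2$. All three degrees are at least $3$, so this has degree two in both $z_e$ and $z_{e'}$. Its coefficients of $z_e^0$ and $z_e^2$ are coprime polynomials in $z_{e'}$, and the first has simple zeros. Hence it is irreducible.

It follows that a single irreducible factor of $p$ has degree two in both $z_e$ and $z_{e'}$, and the other factors depend on neither. The inner edges form a connected graph. Therefore $p=p_*\tilde p$, where $p_*$ is irreducible and $\tilde p$ does not depend on any inner variable.

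Let $p_*^\#(z)=z^{\nu}\overline{p_*(1/\bar z)}$, where $\nu$ is the multidegree of $p_*$. Suppose first that $p_*^\#$ is a multiple of $p_*$, and let $e$ be inner. On the torus, the argument of $p_*/z_e$ is then independent of $\theta_e$ modulo $\pi$. As $(1-z_e^2)/z_e$ is imaginary, the number
$$\partial_{\theta_e}\log\det(M^n+\Sigma)=-\operatorname{tr}\big(g_e\,m'(\theta_e)\big)$$
is real. Since $m'(\theta_e)>0$ and $\operatorname{Im}g_e\ge0$, we get $\operatorname{Im}g_e=0$. This is (A).

Otherwise $p_*$ and $p_*^\#$ are coprime, and their resultant in an inner variable $z_e$ is a nonzero polynomial in the other variables. Every zero of $p_*$ on the torus is a zero of $p_*^\#$. So for a.e. choice of the other lengths, $p$ has no zero with $|z_e|=1$. This is (B). ∎

*Proof of Theorem 3.1.* Lemma 3.2 shows that $\mathcal N^2\subset\sigma_{\rm ac}(\mathbf H)$. Let $x\ne o$, and choose an edge $e\ni x$ not incident to the root. By Lemmas 3.2 and 3.3, almost surely the $k\in\mathcal N$ that are not regular for $e$ form a null set. This set is independent of $\ell_e$, so by Lemma 2.2 it almost surely has $\mu_x$-measure zero. At regular points $G_{xx}(k+i0)$ is finite, and such points carry no singular part. Thus $\mu_x$ is absolutely continuous on $\mathcal N$.

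For the root, use the row of $MG=-1$ at a vertex of $S_1$, together with the symmetry of $G$. This expresses $G_{oo}$ linearly through $1$ and the $G_{yy'}$ with $y,y'\in S_1\cup S_2$. The coefficients are real analytic on $\mathcal N$, so $\mu_o$ is absolutely continuous there too. Now apply Lemma 2.1. ∎

## 4. A block estimate at resonant energies

Let $\bar w_\pm(k)=\lim_{t\downarrow0}\mathbb Ew_\pm(k\ell_e+it)$ and $\bar m=\bar w_+P_++\bar w_-P_-$. The limits exist because $\rho$ is Lipschitz. Call $k\in\mathcal R$ *admissible* if $\bar w_+\bar w_-\ne0$.

All but countably many $k\in\mathcal R$ are admissible. Indeed, $\operatorname{Im}\bar w_\pm>0$ if $w_\pm$ has a pole in $(ka,kb)$, and $\bar w_\pm$ is strictly increasing in $k$ as long as $w_\pm$ has no pole in $[ka,kb]$. We fix an admissible $k$.

A *block* is the subgraph on $\Lambda=S_n\cup\dots\cup S_{n+L}$. In this section sums over $e$ run over its edges. Put $s=s_n$ and
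$$M_t=\sum_em_e(k\ell_e+it),\qquad \bar M=\sum_e\bar m_e.$$
The rest of the graph enters through the following data:

- a real symmetric matrix $D_0$ on $S_n$ and a real vector $f$ on $S_n$;
- a complex symmetric matrix $D_1$ on $S_{n+L}$ with $\operatorname{Im}D_1\ge0$.

With $D=D_0+D_1$ we define
$$\psi_t=(M_t+D)^{-1}f,\qquad h_t=-\operatorname{Im}f^T\psi_t=\langle\psi_t,\operatorname{Im}(M_t+D)\psi_t\rangle,$$
$$\phi=(\bar M+D_0)^{-1}f,\qquad Y=s\|\phi\|^2.$$

**Proposition 4.1.** *There are $L$, $n_0$ and $c,C>0$, depending only on $k$, $\rho$ and the sphere numbers, with the following property. Let $n\ge n_0$ and $t_0=s^{-20}$. Let $D_0,f$ be deterministic, and let $D_1$ be random and independent of the lengths in the block. Denote by $\mathbb E_1$ the expectation over $D_1$ alone. Then*
$$cY\le\mathbb Eh_{t_0}\le CY,\qquad \mathbb Eh_0\le CY,\tag{4.1}$$
$$\mathbb E\sqrt{\mathbb E_1h_0}\le\Big(1-\frac c{s\log s}\Big)\sqrt{\mathbb Eh_{t_0}}.\tag{4.2}$$

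The proof occupies the rest of the section. We may assume $f\ne0$ and normalize $Y=1$. Until Section 4.4 the matrix $D_1$ is fixed, and all estimates are uniform in $D_0,D_1,f$.

Choose $j$ with $j\pi\in(ka,kb)$. Replacing $\theta$ by $\theta+\pi$ conjugates $m(\theta)$ by $\operatorname{diag}(1,-1)$. After changing signs on every other sphere if $j$ is odd, we may therefore replace $k\ell_e$ by $\theta_e=k\ell_e-j\pi$. The density $\varrho$ of $\theta_e$ satisfies $\varrho(0)>0$. We have $\operatorname{Im}\bar w_-\ge2\pi\varrho(0)$ and $\bar w_+\ne0$.

The parameters are chosen in the following order: a small $\eta$ (fixed in Lemma 4.5), then $L=\lceil\eta^{-2}\rceil$, then a large $K$, and finally $n_0$. In particular, all sphere numbers in the block lie between $s/2$ and $2s$. Constants called $C_0$ do not depend on $\eta,L,K$. Other constants may.

### 4.1. Ellipticity

For $e=\{x,y\}$ write $\nabla_e\psi=\psi(x)-\psi(y)$, and let $\mathcal Q(\psi)=\sum_e|\nabla_e\psi|^2$. Let $\psi^\circ$ be the restriction of $\psi$ to $\Lambda\setminus(S_n\cup S_{n+L})$.

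**Lemma 4.2.** *For all $\psi\in\mathbb C^\Lambda$,*
$$s\|\psi\|^2\le C_0\mathcal Q(\psi)+C_0s^{-1}\|(\bar M\psi)^\circ\|^2.\tag{4.3}$$
*If $\eta$ is small and $\|M'-\bar M\|\le\eta s$, then*
$$s\|\psi\|^2\le C_0\langle\psi,\operatorname{Im}M'\psi\rangle+C_0s^{-1}\|(M'\psi)^\circ\|^2,\qquad \|(M'+D)^{-1}\|\le C_0/s.\tag{4.4}$$

*Proof.* Consider three consecutive spheres $S_{j-1},S_j,S_{j+1}$, and let $\lambda$ be the mean of $\psi$ on $S_j$. Then
$$\sum_{x\in S_j,\,y\in S_{j\pm1}}|\psi(x)-\psi(y)|^2=s_{j\pm1}\|\psi-\lambda\|_{S_j}^2+s_j\|\psi-\lambda\|^2_{S_{j\pm1}}.$$
Moreover $\bar M\mathbb 1=\bar w_+\deg$ and $\|\bar M\|\le C_0s$. Hence $s^{3/2}|\lambda|\le C_0\|\bar M\psi\|_{S_j}+C_0s\|\psi-\lambda\|$, where the last norm is over the three spheres. Summing over $j$ gives (4.3).

Since $\langle\psi,\operatorname{Im}\bar M\psi\rangle\ge\pi\varrho(0)\mathcal Q(\psi)$, the first bound in (4.4) holds for $\bar M$. It extends to $M'$ by absorbing the errors into the left side. If $(M'+D)\psi=g$, then $\langle\psi,\operatorname{Im}M'\psi\rangle\le\|\psi\|\|g\|$ and $(M'\psi)^\circ=g^\circ$. This gives the second bound. ∎

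Set
$$\epsilon=\frac{K\log s}s,\qquad \Omega=\{\|M_\epsilon-\bar M\|\le\eta s\}.$$
We have $\|m(\theta_e+i\epsilon)\|\le C_0/\epsilon$, $\mathbb E\|m(\theta_e+i\epsilon)\|^2\le C_0/\epsilon$ and $\|\mathbb EM_\epsilon-\bar M\|=o(s)$. By (2.4) with $\sigma^2=C_0s/\epsilon$, we can choose $K$ so that $\mathbb P(\Omega^c)\le s^{-100}$.

Define $F_t=f^T(\operatorname{Re}\phi-\psi_t)$, so that $\operatorname{Im}F_t=h_t$. This is the value at $z=it$ of a Herglotz function of the common shift $\theta_e\mapsto\theta_e+z$.

**Lemma 4.3.** *Let $0<t\le\epsilon$. Then $|F_t|\le C/t$. On $\Omega$ we have*
$$\|\psi_\epsilon-\phi\|\le C_0\eta\|\phi\|,\qquad h_\epsilon\ge c,\qquad |F_t|\le\frac{C\epsilon}t,\qquad s\|\psi_t\|^2\le\frac{C\epsilon}th_t.$$

*Proof.* There is $j$ with $n\le j<n+L$ and $\|\phi\|^2_{S_j\cup S_{j+1}}\le2\|\phi\|^2/L$. Let $\phi'$ equal $\phi$ on $S_n\cup\dots\cup S_j$ and zero elsewhere. Then $D_1\phi'=0$ and
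$$\|(\bar M+D)\phi'-f\|\le C_0\eta s\|\phi\|.$$
On $\Omega$ the same holds with $M_\epsilon$ in place of $\bar M$, so (4.4) gives $\|\psi_\epsilon-\phi'\|\le C_0\eta\|\phi\|$. With $D_1=0$ and $M'=\bar M$ we also get $\|\phi-\phi'\|\le C_0\eta\|\phi\|$. This proves the first bound on $\Omega$. The second follows from (4.4), since $(M_\epsilon\psi_\epsilon)^\circ=0$.

For all lengths we have $\|M_1\|\le Cs$ and $\operatorname{Im}M_1\ge cs$. Comparing with $\phi'$ in the same way gives $\|\psi_1\|\le C\|\phi\|$. Next,
$$f^T(\phi-\psi_t)=\psi_t^T(M_t-\bar M)\phi+(D_1\psi_t)^T\phi,\qquad D_1\psi_t=-(M_t\psi_t)|_{S_{n+L}},$$
and $|\operatorname{Im}f^T\phi|=\langle\phi,\operatorname{Im}\bar M\phi\rangle\le C$. Hence $|F_1|\le C$ always, and $|F_\epsilon|\le C$ on $\Omega$. Both bounds on $F_t$ now follow from (2.3).

Finally, apply (2.3) to $w_\pm$ on every edge. This gives $\langle\psi_t,\operatorname{Im}M_\epsilon\psi_t\rangle\le\epsilon h_t/t$ and, for every $\xi\in\mathbb C^\Lambda$,
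$$|\langle\xi,(M_\epsilon-M_t)\psi_t\rangle|^2\le\frac\epsilon t\langle\xi,\operatorname{Im}M_\epsilon\xi\rangle\,h_t .$$
On $\Omega$ we have $\|M_\epsilon\|\le Cs$. As $(M_t\psi_t)^\circ=0$, we get $\|(M_\epsilon\psi_t)^\circ\|^2\le Cs\epsilon h_t/t$. Insert both estimates into (4.4) with $M'=M_\epsilon$. ∎

### 4.2. The complex shift

We test the dependence of $h_t$ on the lengths against a sum of independent variables. Choose numbers $c_e$ with
$$|c_e|=1,\qquad c_e(\nabla_e\phi)^2=i|\nabla_e\phi|^2.$$
They depend neither on $D_1$ nor on the lengths in the block. Put
$$\chi(z)=\frac{\epsilon^3}{(z-2i\epsilon)^3},\qquad \chi^*(z)=\frac{\epsilon^3}{(z+2i\epsilon)^3},\qquad \omega_e=c_e\chi+\bar c_e\chi^*,$$
$$W_t=\sum_e\omega_e(\theta_e+it),\qquad \Phi_p(t)=\mathbb E[W_t^pF_t],\quad p=0,1,2.$$
Note that $W_0$ is real.

Let $\xi_e=\varrho'(\theta_e)/\varrho(\theta_e)$. Since $\varrho\ge0$ is $C^2$ with compact support, $\varrho'^2\le C\varrho$. For $0\le t\le\epsilon$ we have $|\omega_e(\theta+it)|\le2\epsilon^3(\theta^2+\epsilon^2)^{-3/2}$. Its integrals over $\mathbb R$ against $1$ and $\theta$ vanish. Taylor expansion of $\varrho$ and $\varrho'$ at $0$ gives, with $\omega_e=\omega_e(\theta_e+it)$,
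$$|\mathbb E\omega_e|\le C\epsilon^3\log s,\qquad |\mathbb E\xi_e\omega_e|\le C\epsilon^2,\qquad \mathbb E(1+|\xi_e|)(|\omega_e|+|\omega_e|^2)\le C\epsilon.\tag{4.5}$$
The block has $O(s^2)$ edges. Hence, using Bernstein's inequality for the last bound,
$$|W_t|\le Cs^2,\quad \mathbb EW_t=o(1),\quad \mathbb E|W_t|^2\le Cs\log s,\quad \mathbb P(|W_t|>\sqrt s\log^2s)\le s^{-100}.\tag{4.6}$$

**Lemma 4.4.** *For $p=0,1,2$ and $0<t\le t_0$,*
$$|\Phi_p(t_0)-\Phi_p(\epsilon)|\le Cs^{p/2-3/5},\qquad |\Phi_p(t)-\Phi_p(t_0)|\le s^{-10}.$$

*Proof.* By analyticity and integration by parts, $\Phi_p'(t)=-i\sum_e\mathbb E[\xi_eW_t^pF_t]$. Let a superscript $e$ indicate that $\theta_e$ is replaced by an independent copy $\theta_e'$, and let $\mathbb E_e$ be the expectation over $\theta_e,\theta_e'$. Then
$$i\Phi_p'(t)=\sum_e\mathbb E\big[\xi_eW_t^p(F_t-F_t^e)\big]+\sum_e\mathbb E\big[\mathbb E_e(\xi_eW_t^p)\,F_t\big].\tag{4.7}$$

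Let $t_0\le t\le\epsilon$. The resolvent identity gives
$$F_t-F_t^e=\psi_t^T\big(m_e(\theta_e+it)-m_e(\theta_e'+it)\big)\psi_t^e.\tag{4.8}$$
Put $\mathfrak b_e=\|\psi_t\|_{\partial e}$ and $\mathfrak a_e^2=\mathfrak b_e^2+\|m_e(\theta_e+it)\psi_t\|^2$. Then
$$|F_t-F_t^e|\le\mathfrak a_e\mathfrak b_e^e+\mathfrak b_e\mathfrak a_e^e.$$

The point of the proof is that the vertex values $\mathfrak b_e$ are much smaller in mean square than the edge amplitudes $\mathfrak a_e$. By (2.1), $\sum_e\mathfrak a_e^2\le Ch_t/t$. On $\Omega$, Lemma 4.3 gives $\sum_e\mathfrak b_e^2\le Cs\|\psi_t\|^2\le C\epsilon h_t/t$. On $\Omega^c$ we use $\sum_e\mathfrak b_e^2\le Ch_t/t\le C/t^2$. Thus, with $H_t=1+\mathbb Eh_t$,
$$\sum_e\mathbb E\mathfrak a_e^2\le CH_t/t,\qquad \sum_e\mathbb E\mathfrak b_e^2\le C\epsilon H_t/t.$$

Since $\mathfrak a_e\le C\mathfrak b_e/|\sin\theta_e|$, we have $\mathfrak a_e\le C\mathfrak a_e^{2/3}\mathfrak b_e^{1/3}|\sin\theta_e|^{-1/3}$. Moreover $\mathbb E(1+\xi_e^2)|\sin\theta_e|^{-2/3}\le C$. By Hölder's inequality,
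$$\mathbb E_e(1+|\xi_e|)\mathfrak a_e\le C(\mathbb E_e\mathfrak a_e^2)^{1/3}(\mathbb E_e\mathfrak b_e^2)^{1/6},\qquad \mathbb E_e(1+|\xi_e|)\mathfrak b_e\le C(\mathbb E_e\mathfrak b_e^2)^{1/2}.$$
As $\theta_e$ and $\theta_e'$ are independent, one more application of Hölder's inequality gives
$$\sum_e\mathbb E|\xi_e||F_t-F_t^e|\le C\Big(\sum_e\mathbb E\mathfrak a_e^2\Big)^{1/3}\Big(\sum_e\mathbb E\mathfrak b_e^2\Big)^{2/3}\le C\epsilon^{2/3}\frac{H_t}t.\tag{4.9}$$

For $p=0$ the second sum in (4.7) vanishes, so $|H_t'|\le|\Phi_0'(t)|\le C\epsilon^{2/3}H_t/t$. Since $H_\epsilon\le C$ and $\epsilon^{2/3}\log s\to0$, Gronwall's lemma shows that $H_t\le C$ on $[t_0,\epsilon]$.

Now let $p$ be arbitrary. The event that $\Omega$ fails or $|W_t|>\sqrt s\log^2s$ contributes at most $s^{-30}/t$ to (4.7). This follows from (4.6), $|F_t|\le C/t$ and the Cauchy–Schwarz inequality. Off this event, $|F_t|\le C\epsilon/t$, and (4.5) gives $|\mathbb E_e(\xi_eW_t^p)|\le C\epsilon^{3-p}$. With (4.9) we obtain
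$$|\Phi_p'(t)|\le\frac Ct\Big((\sqrt s\log^2s)^p\epsilon^{2/3}+s^2\epsilon^{4-p}\Big).$$
Integration over $[t_0,\epsilon]$ proves the first claim.

For the second claim, integrate by parts twice and use $|W_t^pF_t|\le Cs^4/t$. This gives $|\Phi_p''(t)|\le Cs^8/t$ on $(0,\epsilon]$. Also $|\Phi_p'(\epsilon)|\le Cs^7$. So $|\Phi_p'(t)|\le Cs^8\log(1/t)$, and we integrate over $(0,t_0]$. ∎

### 4.3. The covariance

**Lemma 4.5.** *If $\eta$ is small enough, then*
$$c\le\operatorname{Im}\Phi_0(\epsilon)\le C,\qquad \operatorname{Im}\Phi_1(\epsilon)\ge c,\qquad |\Phi_2(\epsilon)|\le Cs\log s.$$

*Proof.* The bounds on $\Phi_0$ and $\Phi_2$ follow from Lemma 4.3 and (4.6). For $\Phi_1$, write $z=\theta_e+i\epsilon$, $z'=\theta_e'+i\epsilon$ and $\psi=\psi_\epsilon$. Exchanging $\theta_e$ and $\theta_e'$ gives
$$\Phi_1(\epsilon)=\sum_e\mathbb E\big[\omega_e(z')(F_\epsilon^e-F_\epsilon)\big]+\mathbb EW_\epsilon\,\mathbb EF_\epsilon.$$
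The last term is $o(1)$, and so is the contribution of $\Omega^c$.

On $\Omega$, changing one edge changes $M_\epsilon$ by $O(1/\epsilon)=o(s)$ in norm, while $\|(M_\epsilon+D)^{-1}\|\le C_0/s$. Hence $\|\psi^e-\psi\|_{\partial e}=o(1)\|\psi\|_{\partial e}$, uniformly. By (4.8),
$$F_\epsilon^e-F_\epsilon=\psi^T\big(m_e(z')-m_e(z)\big)\psi+o(\epsilon^{-1})\|\psi\|_{\partial e}^2.$$

We now average over $\theta_e'$, on which $\psi$ and $\Omega$ do not depend. Near zero, $m(z)=-2P_-/z+O(1)$. By the residue theorem,
$$\int_{\mathbb R+i\epsilon}\frac{\chi(z)}z\,dz=-\frac\pi4,\qquad \int_{\mathbb R+i\epsilon}\frac{\chi^*(z)}z\,dz=0.$$
Therefore $\mathbb E[\omega_e(z')m(z')]=\frac\pi2\varrho(0)c_eP_-+O(\epsilon)$. By (4.5), the remaining terms contribute $o(1)\|\psi\|^2_{\partial e}$. Since $\sum_e\|\psi\|_{\partial e}^2\le C$ on $\Omega$, we arrive at
$$\Phi_1(\epsilon)=\frac\pi4\varrho(0)\,\mathbb E\Big[\mathbb 1_\Omega\sum_ec_e(\nabla_e\psi)^2\Big]+o(1).$$

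On $\Omega$, Lemma 4.3 gives
$$\sum_e\big|(\nabla_e\psi)^2-(\nabla_e\phi)^2\big|\le C_0s\|\psi-\phi\|(\|\psi\|+\|\phi\|)\le C_0\eta.$$
On the other hand, $\sum_ec_e(\nabla_e\phi)^2=i\mathcal Q(\phi)$, and $\mathcal Q(\phi)\ge1/C_0$ by (4.3), because $(\bar M\phi)^\circ=0$. It remains to fix $\eta$ small. ∎

### 4.4. Proof of Proposition 4.1

By Lemmas 4.4 and 4.5, the bounds of Lemma 4.5 hold, with other constants, at every $t\in(0,t_0]$. Average them over $D_1$. The case $p=0$ and Fatou's lemma give (4.1).

For fixed $n$ we have $W_t^p-W_0^p=O(t)$. Moreover, $tF_t$ is bounded and tends to zero almost surely. By dominated convergence, $\mathbb E[(W_t^p-W_0^p)F_t]\to0$ as $t\downarrow0$. Put $X=\mathbb E_1h_t$ and $\bar X=\mathbb EX$. Since $W_0$ is real and $\mathbb EW_0=o(1)$, for all small $t$ we get
$$c\le\bar X\le C,\qquad \mathbb E[W_0(X-\bar X)]\ge c,\qquad \mathbb E[W_0^2(X+\bar X)]\le Cs\log s.$$
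Factor $X-\bar X=(\sqrt X-\sqrt{\bar X})(\sqrt X+\sqrt{\bar X})$ and apply the Cauchy–Schwarz inequality. This yields
$$\frac c{s\log s}\le\mathbb E\big(\sqrt X-\sqrt{\bar X}\big)^2=2\sqrt{\bar X}\big(\sqrt{\bar X}-\mathbb E\sqrt X\big).$$
Thus $\mathbb E\sqrt X\le(1-c/(s\log s))\sqrt{\bar X}$. By Lemma 4.4, $\bar X\le(1+Cs^{-10})\mathbb Eh_{t_0}$. Letting $t\downarrow0$ and using Fatou's lemma twice, we obtain (4.2). ∎

## 5. Singular spectrum

**Theorem 5.1.** *Almost surely the following hold.*

*(i) If $d\le3$, then $\mathbf H$ has no absolutely continuous spectrum in $\mathcal R^2$.*

*(ii) If $d<3$, then the spectrum in $\mathcal R^2$ is pure point. For every eigenfunction $f$ with eigenvalue in $\mathcal R^2$ there is $c>0$ such that, for all large $n$,*
$$|f|\le\exp\Big(-c\,\frac{n^{(3-d)/2}}{\log n}\Big)\quad\text{on the edges between }S_n\text{ and }S_{n+1}.\tag{5.1}$$

Note that $(3-d)/2=1-q$. We first study the Green function.

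**Lemma 5.2.** *Almost surely the following hold for a.e. $k\in\mathcal R$ and every $v\in\mathcal V$. If $q\le1$, then $\operatorname{Im}G_{vv}(k+i0)=0$. If $q<1$, then there is $c>0$ such that $|G_{xv}(k+i0)|\le\exp(-cn^{1-q}/\log n)$ for all $x\in S_n$ and all large $n$.*

*Proof.* By Fubini's theorem we may fix $v$ and an admissible $k$, outside a null set. Take $L,n_0$ from Proposition 4.1, and increase $n_0$ so that $v\in B_{n_0-1}$. Put $n_j=n_0+jL$. Block $j$ is the block starting at $S_{n_j}$, and $\mathcal F_j$ is the $\sigma$-algebra generated by the lengths in $B_{n_j}$.

For $n=n_j$, write the real matrix $M^n(k)$ in block form with respect to $B_n=B_{n-1}\cup S_n$, and define
$$M^n=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},\qquad D_0=M_{22}-M_{21}M_{11}^{-1}M_{12},\qquad f=M_{21}M_{11}^{-1}\delta_v.$$
These data are $\mathcal F_j$-measurable. Let $\phi_j$ and $Y_j$ be the associated quantities of Section 4.

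Fix $N$, and let $0\le j\le N$. Consider the matrix $M^{n_{N+1}}(k)$, with $k\ell_e$ replaced by $k\ell_e+is_{n_l}^{-20}$ in block $l$ for each $l=j,\dots,N$. Let $G^{(j)}$ be minus its inverse, and put
$$Z_j=\mathbb E\big[\operatorname{Im}G^{(j)}_{vv}\,\big|\,\mathcal F_j\big].$$
Take the Schur complement onto block $j$. The later blocks produce a matrix $D_1$ that is independent of $\mathcal F_{j+1}$. Then $\operatorname{Im}G^{(j)}_{vv}=h_{t_0}$, and for $j<N$ also $\operatorname{Im}G^{(j+1)}_{vv}=h_0$, with the same $D_1$. Proposition 4.1 gives
$$cY_j\le Z_j\le CY_j,\qquad \mathbb E\big[\sqrt{Z_{j+1}}\,\big|\,\mathcal F_j\big]\le\Big(1-\frac c{s_{n_j}\log s_{n_j}}\Big)\sqrt{Z_j}.$$
Iterating, we obtain
$$\mathbb E\big[\sqrt{Y_N}\,\big|\,\mathcal F_0\big]\le C\sqrt{Y_0}\,\exp\Big(-c\sum_{j<N}\frac1{s_{n_j}\log s_{n_j}}\Big).\tag{5.2}$$

If $q\le1$, the series diverges. Apply (4.1) to block $N$ with $D_1=\Sigma_{n_{N+1}}(k+i0)$. This gives $\mathbb E[\operatorname{Im}G_{vv}(k+i0)\mid\mathcal F_N]\le CY_N$. By Jensen's inequality and (5.2), $\operatorname{Im}G_{vv}(k+i0)=0$ almost surely.

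Let $q<1$. By (5.2) and the Borel–Cantelli lemma, almost surely
$$Y_N\le\exp(-cn_N^{1-q}/\log n_N)\quad\text{for all large }N.\tag{5.3}$$
We also need polynomial a priori bounds. For every choice of lengths, for a.e. $k$ and all large $n$,
$$|G_{xy}(k+i0)|\le n^C\quad(x,y\in B_n),\qquad |\sin k\ell_e|\ge n^{-C}\quad(\partial e\subset B_n).\tag{5.4}$$
Indeed, every Herglotz function $g$ satisfies Kolmogorov's inequality $\int|g(k+i0)|^{1/2}(1+k^2)^{-1}dk\le C|g(i)|^{1/2}$. By polarization the same integral is bounded for $G_{xy}$, uniformly in $x,y$. The integrals of $|\sin k\ell_e|^{-1/2}$ over bounded intervals are uniformly bounded as well. Since $B_n$ has polynomial size, (5.4) follows from the Borel–Cantelli lemma in the variable $k$.

Let $n=n_N$. Define $u=\phi_N$ on $S_n$, $u=-M_{11}^{-1}(\delta_v+M_{12}\phi_N|_{S_n})$ on $B_{n-1}$, and $u=0$ outside $B_n$. Then $M^nu=-\delta_v$ on $B_{n-1}$, and on $S_n$
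$$M^nu=D_0\phi_N-f=-\bar M\phi_N.$$
Hence $M(k)u=-\delta_v+r$, where $r$ is supported in $S_n\cup S_{n+1}$, and $\|r\|\le n^C\sqrt{Y_N}$ by (5.4). Applying $G(k+i0)$ gives $G_{xv}=u(x)+\sum_yG_{xy}r(y)$. For $x\in S_{n+1}\cup\dots\cup S_{n+L}$ we obtain $|G_{xv}(k+i0)|\le n^C\sqrt{Y_N}$. Now use (5.3). ∎

*Proof of Theorem 5.1.* Item (i) follows from Lemmas 5.2 and 2.1.

(ii) Fix an edge $e$ with $\partial e=\{x,y\}$. For a.e. choice of the other lengths there is a value $\ell_e=\ell^*$ for which the conclusions of Lemma 5.2 hold. We mark the objects with $\ell_e=\ell^*$ by a star. Let $\mathcal K$ be the set of $k\in\mathcal R$ such that, for the starred graph:

- the conclusions of Lemma 5.2 and (5.4) hold, and no $\sin k\ell_{e'}$ vanishes;
- $g_e^*(k+i0)$ is invertible;
- $k^2$ is not an eigenvalue of $\mathbf H^*$.

Here $\mathbf H^*$ denotes the Laplacian of the starred graph. The set $\mathcal R\setminus\mathcal K$ is null and does not depend on $\ell_e$. By Lemma 2.2, for a.e. $\ell_e$ the measure $\mu_x+\mu_y$ on $\mathcal R$ is carried by $\mathcal K$.

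Let $k\in\mathcal K$ and $z=k+i\delta$. Put $u_v=G^*(k+i0)\delta_v$ and $\Delta=M^*(z)-M^*(k)$. From $M^*(k)u_v=-\delta_v$ we get $G^*(z)\delta_v=u_v+G^*(z)\Delta u_v$. Using this identity twice,
$$G^*_{v'v}(z)-G^*_{v'v}(k+i0)=u_{v'}^T\Delta u_v+(\Delta u_{v'})^TG^*(z)\Delta u_v.$$
We have $\|m(z\ell)-m(k\ell)\|\le C\delta/\sin^2k\ell$. Together with (5.4) and the decay of $u_v$, this gives $\|\Delta u_v\|=O(\delta)$. As $\|G^*(z)\|=O(1/\delta)$, the right side is $O(\delta)$. By (2.2),
$$\Theta_e(k+i\delta)=\Theta_e(k+i0)+O(\delta),\qquad\text{with }\Theta_e(k+i0)\text{ real}.$$

Now return to the actual length $\ell_e$, and discard the countably many $k$ with $\sin k\ell_e=0$. Then $-g_e(k+i\delta)^{-1}=T_0+O(\delta)$ with a real matrix $T_0$. If $T_0$ is invertible, then $g_e(k+i0)$ is finite and real, and the set of such $k$ has $(\mu_x+\mu_y)$-measure zero. If $T_0$ is not invertible, then $\|g_e(k+i\delta)\|\ge c/\delta$, so $k$ is an atom of $\mu_x+\mu_y$. Thus $\mu_x$ is pure point on $\mathcal R$. By Lemma 2.1, $\mathbf H$ is pure point on $\mathcal R^2$.

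It remains to prove (5.1). Let $f$ be an eigenfunction with eigenvalue $k^2\in\mathcal R^2$, and let $u=f|_{\mathcal V}$. Almost surely the lengths are pairwise incommensurable. If $u$ vanished, $f$ would be supported on a single edge, which contradicts the Kirchhoff condition. So $u(x)\ne0$ for some $x$. Then $\mu_x(\{k\})>0$, and hence $k\in\mathcal K$ for an edge $e\ni x$.

The vector $M^*(k)u$ is supported in $\partial e$. Therefore $u+G^*(k+i0)M^*(k)u$ extends to a square integrable solution on the starred graph that satisfies all Kirchhoff conditions. By the definition of $\mathcal K$, it vanishes. So $u$ is a combination of $u_x$ and $u_y$, and (5.1) follows from Lemma 5.2 and (5.4). ∎

## 6. Mobility edges and examples

**Theorem 6.1.** *Assume Hypothesis 1.1, and let $2<d\le3$. Almost surely,*
$$\sigma(\mathbf H)=[0,\infty),\qquad \sigma_{\rm ac}(\mathbf H)=\overline{\mathcal N^2},$$
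*and the spectrum in $\mathcal N^2$ is purely absolutely continuous. If $d<3$, then in addition*
$$\sigma_{\rm sc}(\mathbf H)=\emptyset,\qquad \sigma_{\rm pp}(\mathbf H)=\overline{\mathcal R^2},$$
*where $\sigma_{\rm pp}$ is the closure of the set of eigenvalues. The eigenfunctions with eigenvalues in $\mathcal R^2$ obey (5.1).*

*Proof.* The set $(0,\infty)\setminus(\mathcal N\cup\mathcal R)$ is finite and contained in $\overline{\mathcal R}$, and $0$ is not an eigenvalue. In view of Theorems 3.1 and 5.1, we only have to show that $\mathcal R^2\subset\sigma(\mathbf H)$.

Let $j\pi/k\in(a,b)$. Almost surely there are cycles $x_1y_1x_2y_2$, with $x_1,x_2\in S_n$ and $y_1,y_2\in S_{n+1}$, whose four lengths are arbitrarily close to $j\pi/k$. On the edge $e$ from $x_r$ to $y_{r'}$ put $f(t)=(-1)^{r+r'}\ell_e\sin(j\pi t/\ell_e)$, and let $f=0$ off the cycle. This function satisfies the Kirchhoff conditions, and
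$$\|(\mathbf H-k^2)f\|\le\max_e\big|(j\pi/\ell_e)^2-k^2\big|\,\|f\|,$$
where the maximum is over the cycle. Hence $k^2\in\sigma(\mathbf H)$. ∎

**Example 6.2.** Let $s_n=\lceil(n+1)^q\rceil$ with $\frac12<q<1$. For large $n$ the sequence increases by steps of $0$ or $1$, so Hypothesis 1.1(i) holds.

If $b\ge2a$, there is exactly one mobility edge. The spectrum is purely absolutely continuous in $(0,\pi^2/b^2)$ and dense pure point above $\pi^2/b^2$.

If $(a,b)=(1,\frac32)$, there are three mobility edges, at $4\pi^2/9$, $\pi^2$ and $16\pi^2/9$. In general there are $\lceil a/(b-a)\rceil$ absolutely continuous bands. Their position depends only on the support of $\rho$.

**Example 6.3.** Let $s_n=n+1$, so that $d=3$. This is the basic example of [12]. For every radially symmetric choice of lengths in $(a,b)$ one has $\sigma_{\rm ac}(\mathbf H)=[0,\infty)$ [12, Theorem 9.6]. For independent lengths, however small $b-a$ is, the absolutely continuous spectrum is the bounded set $\overline{\mathcal N^2}$.

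**Remark 6.4.** We close with the cases not settled here.

(i) For $d=3$ we do not decide whether the spectrum in $\mathcal R^2$ is pure point or singular continuous.

(ii) For $d>3$ Theorem 3.1 applies, but the series in (5.2) converges. We expect absolutely continuous spectrum in $\mathcal R^2$ in this case, and we do not prove it.

(iii) For $d\le2$ Theorem 5.1 applies, but we have not treated $\mathcal N^2$. By analogy with [16] one expects singular spectrum there.

(iv) Smoothness of $\rho$ on the whole line is used in Lemma 4.4. The uniform distribution is therefore not covered.
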